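\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\bA}{\mathbf A}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Exact two-component decoupling]{Exact two-component decoupling of Dirac operators with subcritical Coulomb singularities}
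\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact two-component (X2C) theory assumes that the small component of an electronic Dirac spinor is obtained from the large one by a fixed operator $X$. We prove that $X$ exists and is bounded on $L^2$ for molecules and crystals with arbitrarily many point nuclei of charge $Z\le137$, also in a bounded magnetic field, if and only if no min-max level lies below the chosen reference energy. In general, the number of such levels is the codimension of the space of large components. For uniformly separated nuclei we bound $\|X\|$ independently of the size of the system and show that $X$ decays exponentially away from the diagonal. For one nucleus, the perturbation series of $X$ converges at every subcritical charge. Eriksen's transformation is therefore well defined in all these cases.
\end{abstract}

\maketitle

\section{Introduction}

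Let $\fh=L^2(\R^3;\mathbb C^2)$ and $\fH=\fh\oplus\fh$. We write $\psi=(\phi,\chi)\in\fH$ and call $\Lambda\psi:=\phi$ the large and $\chi$ the small component of $\psi$. In units with $\hbar=c=1$, the Dirac operator of mass $m>0$ is
\begin{equation}\label{H}
H=D_m+V+F,\qquad
D_m=\begin{pmatrix}m&B\\B&-m\end{pmatrix},\qquad B=\sigma\cdot(-i\nabla+\bA).
\end{equation}
Here $V$ is the potential of the nuclei, and $F$ is a bounded self-adjoint operator, which may describe screening and exchange. The vector potential $\bA$ is smooth, and $b:=\|\curl\bA\|_\infty$ is finite. We denote by $\fh^s$ the Hilbert scale of $(B^2+1)^{1/2}$ and set $\fH^s=\fh^s\oplus\fh^s$. For $\bA=0$ these are the Sobolev spaces. We always take the distinguished realization of $H$, with domain $\{\psi\in\fH^{1/2}:H\psi\in\fH\}$.

Given a real number $E$ in the resolvent set $\rho(H)$, let $\fL$ be the spectral subspace of $H$ for $(E,\infty)$. The problem considered in this paper is whether
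\begin{equation}\label{graph}
\fL=\cG(X):=\{(\phi,X\phi):\phi\in\fh\}\quad\text{for a bounded operator $X$ on $\fh$}.
\end{equation}
If so, then for scalar $V$ and $F=0$ the angular operator $X$ solves the Riccati equation
\begin{equation}\label{ric}
B\phi+(V-m)X\phi=X\bigl((V+m)\phi+BX\phi\bigr),\qquad(\phi,X\phi)\in\Dom(H).
\end{equation}
Property \eqref{graph} is equivalent to the bounded invertibility of the denominator in Eriksen's exact Foldy--Wouthuysen transformation \cite{Er}; see Corollary~\ref{eriksen}. It is also the premise of the exact two-component methods of quantum chemistry \cite{Dy,KL,IS}, where $X$ is computed as a matrix in a finite basis. For $V=F=0$ and $E=0$ it holds with the contraction
\begin{equation}\label{X0}
X_0=B\bigl(m+(B^2+m^2)^{1/2}\bigr)^{-1}.
\end{equation}
For bounded potentials there is the following result, obtained by means of an indefinite inner product.

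\begin{theorem}[Langer and Tretter \cite{LT}]\label{TLT}
If $F=0$ and $V$ is scalar with $\|V\|_\infty<m$, then \eqref{graph} holds for $E=0$, and $\|X\|\le1$.
\end{theorem}

This theorem needs the diagonal entries $V+m$ and $V-m$ to have opposite signs. For a point nucleus, $V=-\gamma/|x|$ with $\gamma\approx Z/137.036$, the entry $V+m$ is unbounded from below, however small $\gamma$ is. The rigorous block diagonalizations known in this case refer to a different splitting of $\fH$, the one given by the spectral subspaces of the free operator. They are due to Siedentop and Stockmeyer \cite{SS} for $Z\le93$ and to Cuenin \cite{Cu} for $Z\le124$. The free electronic subspace already makes the angle $\pi/4$ with $\fh\oplus0$, so estimates of this kind give \eqref{graph} only if the potential rotates that subspace by less than $\pi/4$. As far as we know, \eqref{graph} has remained open for heavy atoms and for molecules of large total charge.

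Our first theorem treats one nucleus in the whole subcritical range $\gamma<1$. It requires no sign condition.

\begin{theorem}\label{Tatom}
Let $\bA=0$ and $F=0$, and let $V$ be a Hermitian $4\times4$ matrix function with $|V(x)|\le\gamma/|x|$, where $\gamma<1$. Then $0\in\rho(H)$, property \eqref{graph} holds for $E=0$, and
\begin{equation}\label{atom}
\|X-X_0\|\le\frac\pi2\,\frac{\gamma}{1-\gamma}.
\end{equation}
Moreover, $X=X_0+\sum_{j\ge1}X_j$, where $X_j$ is homogeneous of degree $j$ in $V$ and $\|X_j\|\le\frac\pi2\gamma^j$.
\end{theorem}

For several nuclei we admit two classes of potentials.
\begin{enumerate}
\item[(M)] \emph{Molecules:} $V=-\varrho*|x|^{-1}$, where $\varrho$ is a finite positive measure all of whose atoms have mass less than $1$.
\item[(C)] \emph{Crystals and other extended systems:}
\[
V(x)=-\sum_k\gamma_k\,\frac{1_{\{|x-x_k|<\delta\}}}{|x-x_k|},\qquad
0\le\gamma_k\le\gamma<1,\quad|x_k-x_l|\ge4\delta>0\ \ (k\ne l).
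\]
The sum may be infinite, and the rest of the potential is included in $F$.
\end{enumerate}
The total charge is arbitrary in both classes. Let $h[\psi]=\langle(H-E)\psi,\psi\rangle$ for $\psi\in\fH^{1/2}$. We assume that
\begin{equation}\label{sign}
h[(0,\chi)]\le0\qquad\text{for all }\chi\in\fh^{1/2},
\end{equation}
which is true whenever $F\le m+E$. Define
\begin{equation}\label{q}
q(\phi)=\sup_{\chi\in\fh^{1/2}}h[(\phi,\chi)]\in(-\infty,\infty],\qquad\phi\in\fh^{1/2}.
\end{equation}
Let $n(E)$ be the supremum of the dimensions of the finite-dimensional subspaces on which $q(\phi)<0$ for all $\phi\ne0$. For $F=0$ and $E>-m$ one has
\[
q(\phi)=\int\frac{|B\phi|^2}{m+E-V}\,dx+\int(m-E+V)|\phi|^2\,dx,
\]
and $n(E)$ counts Talman's min-max levels below $E$; see \cite{Ta,DES,ELS}. Our main result gives a complete answer to the problem for these two classes.

\begin{theorem}\label{Tmain}
Let $V$ be of class {\rm(M)} or {\rm(C)}, let $E\in\rho(H)$ be real, and assume \eqref{sign}.
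\begin{enumerate}
\item[(i)] The map $\Lambda$ is an isomorphism of $\fL$ onto a closed subspace of $\fh$ of codimension $n(E)$.
\item[(ii)] Property \eqref{graph} holds if and only if $n(E)=0$. In this case $X$ is bounded on $\fh^s$ for $0\le s\le1/2$.
\item[(iii)] One has $n(E)=0$ if $|E|<m$, $F\le m+E$, and $E\in\rho\bigl(D_m+\tau(V+F)\bigr)$ for all $\tau\in[0,1]$.
\end{enumerate}
\end{theorem}

Thus the decoupling exists as long as no level crosses $E$ while the potential is switched on. In computations for large molecules, $X$ is replaced by local approximations \cite{PR}. Our third theorem shows that the exact operator is local, uniformly in the number of nuclei.

\begin{theorem}\label{Tloc}
In Theorem~\ref{Tmain}, let $V$ be of class {\rm(C)} and $n(E)=0$. Put $g=\dist(E,\spec(H))$.
\begin{enumerate}
\item[(i)] The norm $\|X\|$ is bounded in terms of $m$, $\gamma$, $\delta$, $b$, $\|F\|$, $|E|$ and $g$ alone.
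\item[(ii)] If $F$ is multiplication by a matrix function, then for all nonempty Borel sets $\Omega,\Omega'\subset\R^3$,
\begin{equation}\label{loc}
\|1_\Omega X1_{\Omega'}\|\le2(1+\|X\|^2)\exp\Bigl(-\frac{g\dist(\Omega,\Omega')}{2(1+\|X\|^2)}\Bigr).
\end{equation}
\end{enumerate}
\end{theorem}

We do not treat the critical charge $\gamma=1$, and we do not claim that the constants in these estimates are optimal.

The proofs combine two arguments. In the energy space $\fH^{1/2}$, the form $h$ is an indefinite inner product for which the small components form a nonpositive subspace. This determines the range of $\Lambda$ there, but gives no $L^2$ bound. Related statements on form domains underlie the min-max principles of \cite{GLS,DES,MM}. The $L^2$ bound comes from the equation $\psi'+H\psi=0$ on a half-line, with the large component prescribed at the origin. A polar decomposition in the time variable turns the free part of this problem into a direct integral of stationary Dirac operators, without changing the Birman--Schwinger norm. This settles the case of large mass. An estimate of Sylvester type then restores the physical mass.

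Section~\ref{Sprel} contains the abstract setting and the facts about indefinite forms that we need. The half-line problem is solved in Section~\ref{Shalf}, and the mass is lowered in Section~\ref{Smass}. In Section~\ref{Scoul} we verify the abstract hypothesis for Coulomb singularities. Theorems~\ref{Tatom}--\ref{Tloc} are proved in Section~\ref{Sproofs}.

Operators on $\fh$ act on $\fH$ componentwise, and $\beta=\diag(I,-I)$. The brackets $\langle\cdot,\cdot\rangle$ denote both the inner product and the duality between $\fH^{-1/2}$ and $\fH^{1/2}$. We use the Heinz inequality in the following form: if $T_1,T_2\ge0$ are self-adjoint and $\|T_1u\|\le\|T_2u\|$ on $\Dom(T_2)\subset\Dom(T_1)$, then $\|T_1^{1/2}u\|\le\|T_2^{1/2}u\|$ on $\Dom(T_2^{1/2})\subset\Dom(T_1^{1/2})$.

\section{Preliminaries}\label{Sprel}

In Sections~\ref{Sprel}--\ref{Smass}, $B$ is any self-adjoint operator on a separable Hilbert space $\fh$. For $\mu>0$ the operator $D_\mu$ is defined as in \eqref{H}. Since $|D_\mu|=(B^2+\mu^2)^{1/2}$, it maps $\fH^{1/2}$ isomorphically onto $\fH^{-1/2}$.

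\begin{hypothesis}\label{Hyp}
Let $W\ge0$ be self-adjoint on $\fh$ with $\Dom(B)\subset\Dom(W)$, and let $v=W^{1/2}$. Suppose that for some $M>0$,
\begin{equation}\label{kappa}
\kappa:=\sup_{\mu\ge M}\|vD_\mu^{-1}v\|<1.
\end{equation}
\end{hypothesis}

By the Heinz inequality and duality, $v$ is bounded from $\fH^{1/2}$ to $\fH$ and from $\fH$ to $\fH^{-1/2}$. This gives meaning to \eqref{kappa}. We set
\begin{equation}\label{cL}
c=\bigl\|v|D_M|^{-1/2}\bigr\|^2,\qquad L=1+\frac c{1-\kappa}.
\end{equation}
The following construction is Nenciu's \cite{Ne}.

\begin{lemma}\label{Lres}
Let $S$ be a self-adjoint contraction on $\fH$. Then $H_S=D_M+vSv$ maps $\fH^{1/2}$ isomorphically onto $\fH^{-1/2}$. Its restriction to $\{\psi\in\fH^{1/2}:H_S\psi\in\fH\}$ is self-adjoint, and $\|H_S^{-1}\|\le L/M$ on $\fH$.
\end{lemma}

\begin{proof}
Multiplication shows that the inverse is
\[
H_S^{-1}=D_M^{-1}-D_M^{-1}vS\,(I+vD_M^{-1}vS)^{-1}\,vD_M^{-1}.
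\]
On $\fH$ this operator is bounded, symmetric and injective, so its inverse is self-adjoint. The norm bound follows from $\|vD_M^{-1}\|^2\le c/M$.
\end{proof}

For the abstract results we put
\begin{equation}\label{Habs}
H_M=D_M-W,\qquad H=D_m-W+F,\qquad T=H-E=H_M+Y,
\end{equation}
where $F$ is bounded and self-adjoint, $E\in\rho(H)$ is real, and $Y=(m-M)\beta+F-E$. Since $Y$ is bounded, $H$ is self-adjoint on $\Dom(H_M)$, and $\fH^1\subset\Dom(H)\subset\fH^{1/2}$. Let $P$ be the orthogonal projection onto $\fL$, and let $\|\psi\|_T=\||T|^{1/2}\psi\|$.

\begin{lemma}\label{Lenergy}
The operator $T$ maps $\fH^{1/2}$ isomorphically onto $\fH^{-1/2}$. Moreover, $\Dom(|T|^{1/2})=\fH^{1/2}$ with equivalent norms, and
\begin{equation}\label{fund}
h[\psi]=\|P\psi\|_T^2-\|P^\perp\psi\|_T^2,\qquad\psi\in\fH^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{Lres} and the identity
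\[
T^{-1}=H_M^{-1}-H_M^{-1}(Y-YT^{-1}Y)H_M^{-1}.
\]
As $\fH^1\subset\Dom(T)$, the Heinz inequality gives $\|u\|_T\le C\|u\|_{\fH^{1/2}}$ on $\fH^{1/2}$. Hence, for $\psi\in\Dom(T)$,
\[
\|\psi\|_{\fH^{1/2}}\le C'\|T\psi\|_{\fH^{-1/2}}
=C'\sup_{\|u\|_{\fH^{1/2}}=1}|\langle T\psi,u\rangle|\le CC'\|\psi\|_T.
\]
The remaining claims follow because $\Dom(T)$ is a core for $|T|^{1/2}$.
\end{proof}

So $\fH^{1/2}$ with the form $h$ is a Krein space, and \eqref{sign} says that the subspace $\fN=0\oplus\fh^{1/2}$ is nonpositive. The next two lemmas adapt standard facts about such subspaces \cite{AI} to the index $n(E)$.

\begin{lemma}\label{Lkrein}
Assume \eqref{sign}. Let $\fH^{1/2}=\fQ_+\oplus\fQ_-$ be an orthogonal decomposition for an equivalent Hilbert norm $\|\cdot\|_*$, with projections $\Pi_\pm$, such that $h[\psi]=\|\Pi_+\psi\|_*^2-\|\Pi_-\psi\|_*^2$. Then
\begin{equation}\label{sqrt2}
\|\nu\|_*\le\sqrt2\,\|\Pi_-\nu\|_*,\qquad\nu\in\fN.
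\end{equation}
The map $\Lambda$ is injective on $\fQ_+$, and
\begin{equation}\label{index}
\dim(\fh^{1/2}/\Lambda\fQ_+)=\dim(\fQ_-\ominus\Pi_-\fN)=n(E).
\end{equation}
\end{lemma}

\begin{proof}
The inequality $h[\nu]\le0$ is \eqref{sqrt2}. It shows that $\fQ_+\cap\fN=\{0\}$ and that $\Pi_-\fN$ is closed. The kernel of $\Lambda$ in $\fH^{1/2}$ is $\fN$, and $\fQ_++\fN=\fQ_+\oplus\Pi_-\fN$. This proves the injectivity and the first equality in \eqref{index}.

Put $\mathfrak Z=\fQ_-\ominus\Pi_-\fN$. If $q\le0$ on a subspace $\mathfrak f\subset\fh^{1/2}$, then $h\le0$ on $\mathfrak f\oplus\fh^{1/2}$. Thus $\Pi_-$ is injective on the latter space, and $\dim\mathfrak f\le\dim\mathfrak Z$. Conversely, each $z\in\mathfrak Z$ is $h$-orthogonal to $\fN$. Therefore
\[
q(\Lambda z)=\sup_{\nu\in\fN}\bigl(h[z]+h[\nu]\bigr)=-\|z\|_*^2.
\]
Since $q(0)=0$, the map $\Lambda$ is injective on $\mathfrak Z$, and $n(E)\ge\dim\mathfrak Z$.
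\end{proof}

\begin{lemma}\label{Lhom}
Let $T_\tau$, $0\le\tau\le1$, be a norm continuous family of symmetric isomorphisms from $\fH^{1/2}$ onto $\fH^{-1/2}$ whose forms satisfy \eqref{sign}. Then the negative index of the function \eqref{q} does not depend on $\tau$.
\end{lemma}

\begin{proof}
Represent the forms by bounded, invertible, self-adjoint operators $G_\tau$ on $\fH^{1/2}$. Apply Lemma~\ref{Lkrein} with the positive and negative spectral projections $\Pi_\pm(\tau)$ of $G_\tau$ and the norm defined by $|G_\tau|^{1/2}$. These projections are norm continuous. For $\tau$ near $\tau_0$, the operator $\Pi_-(\tau_0)$ therefore maps $\Ran\Pi_-(\tau)$ isomorphically onto $\Ran\Pi_-(\tau_0)$. Also, $\Pi_-(\tau_0)\Pi_-(\tau)|_\fN$ is a small perturbation of $\Pi_-(\tau_0)|_\fN$, which is bounded from below by \eqref{sqrt2}. Their ranges thus have the same codimension in $\Ran\Pi_-(\tau_0)$. By \eqref{index}, the index is locally constant.
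\end{proof}

\section{The angular operator under a Birman--Schwinger condition}\label{Shalf}

In this section we construct the angular operator of $H_S$. We write $X_0$ for the operator \eqref{X0} with $M$ in place of $m$. The positive and negative spectral subspaces of $D_M$ consist of the vectors $(\phi,X_0\phi)$ and $(-X_0w,w)$, respectively. Define $\Gamma_\pm:\fh\to L^2(\R_+;\fH)$ by
\[
(\Gamma_+\phi)(t)=v\,e^{-t|D_M|}(\phi,X_0\phi),\qquad
(\Gamma_-w)(t)=v\,e^{-t|D_M|}(-X_0w,w).
\]
Since $\int_0^\infty\||D_M|^{1/2}e^{-t|D_M|}u\|^2\,dt=\frac12\|u\|^2$ and $\|X_0\|\le1$, we have
\begin{equation}\label{Gamma}
\|\Gamma_\pm\|^2\le c.
\end{equation}
The following lemma is the main step. It uses the supersymmetric structure of the Dirac operator (cf.\ \cite[Chapter~5]{Th}) in the time variable.

\begin{lemma}\label{Lhalf}
There is an operator $\cK$ on $L^2(\R_+;\fH)$ with $\|\cK\|\le\kappa$ and the following property. If $f\in L^2(\R_+;\fH)$ and $\xi\in H^1(\R_+;\fH)\cap L^2(\R_+;\fH^{1/2})$ satisfy
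\begin{equation}\label{half}
\xi'+D_M\xi=vf,\qquad\Lambda\xi(0)=0,
\end{equation}
then $v\xi=\cK f$.
\end{lemma}

\begin{proof}
On $L^2(\R_+)$ consider $A=\partial_t+M$ with domain $H_0^1(\R_+)$. Its adjoint is $A^*=-\partial_t+M$ with domain $H^1(\R_+)$. Convolution with $e^{-Mt}$ is a bounded inverse of $A$. Hence the factor $U$ in the polar decomposition $A=U|A|$ is unitary, and
\[
U^*A=|A|,\qquad A^*=|A|U^*.
\]
Furthermore, $\|Au\|^2=\|u'\|^2+M^2\|u\|^2$ on $H^1_0(\R_+)$. The Fourier sine transform therefore takes $|A|$ to multiplication by $\mu(\eta)=(M^2+\eta^2)^{1/2}\ge M$.

We let these operators act on the variable $t$ of vector-valued functions. They commute with $B$ and $v$. For $\xi=(\xi_1,\xi_2)$ and $f=(f_1,f_2)$, the boundary condition means that $\xi_1\in\Dom(A)$, and \eqref{half} reads
\[
A\xi_1+B\xi_2=vf_1,\qquad B\xi_1-A^*\xi_2=vf_2
\]
in $L^2(\R_+;\fh^{-1/2})$. Apply $U^*$ to the first equation, and put $\tilde\xi=(\xi_1,U^*\xi_2)$ and $\tilde f=(U^*f_1,f_2)$. We obtain
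\[
\begin{pmatrix}|A|&B\\B&-|A|\end{pmatrix}\tilde\xi=v\tilde f.
\]
After the sine transform, this is the equation $D_{\mu(\eta)}\tilde\xi(\eta)=v\tilde f(\eta)$ with $\tilde\xi(\eta)\in\fH^{1/2}$, for almost every $\eta$. Hence $v\tilde\xi=\widetilde\cK\tilde f$, where $\widetilde\cK$ acts in the transformed variable as $vD_{\mu(\eta)}^{-1}v$. By \eqref{kappa}, $\|\widetilde\cK\|\le\kappa$. The operator
\[
\cK=\diag(I,U)\,\widetilde\cK\,\diag(U^*,I)
\]
has the required properties.
\end{proof}

\begin{theorem}\label{Tbs}
Under Assumption~\ref{Hyp}, let $S$ be a self-adjoint contraction on $\fH$. Then the positive spectral subspace of $H_S$ is the graph of
\begin{equation}\label{XS}
X_S=X_0+\Gamma_-^*S\,(I+\cK S)^{-1}\,\Gamma_+ .
\end{equation}
In particular, $\|X_S-X_0\|\le c/(1-\kappa)$ and $\|X_S\|\le L$.
\end{theorem}

\begin{proof}
The norm bounds follow from \eqref{Gamma} and Lemma~\ref{Lhalf}. Let $\fL_S$ be the positive spectral subspace, and let $\psi_0=(\phi,\chi)\in\fL_S\cap\Dom(H_S)$. Then $\phi\in\fh^{1/2}$. Both functions
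\[
\psi(t)=e^{-tH_S}\psi_0,\qquad\psi^0(t)=e^{-t|D_M|}(\phi,X_0\phi)
\]
belong to $H^1(\R_+;\fH)\cap L^2(\R_+;\fH^{1/2})$, by Lemma~\ref{Lres} and the spectral theorem. Their difference satisfies \eqref{half} with $f=-Sv\psi$. Hence $v\psi-\Gamma_+\phi=-\cK Sv\psi$, that is,
\begin{equation}\label{vpsi}
v\psi=(I+\cK S)^{-1}\Gamma_+\phi.
\end{equation}
For $w\in\fh^1$ let $\zeta(t)=e^{-t|D_M|}(-X_0w,w)$. Then $\zeta'=D_M\zeta$, so
\[
\frac d{dt}\langle\psi,\zeta\rangle=-\langle Sv\psi,v\zeta\rangle.
\]
Integration over $\R_+$ gives $\langle\chi-X_0\phi,w\rangle=\langle Sv\psi,\Gamma_-w\rangle$. Together with \eqref{vpsi}, this yields $\chi=X_S\phi$. By density, $\fL_S\subset\cG(X_S)$, and so $\Lambda\fL_S$ is closed.

It remains to show that $\Lambda\fL_S$ is dense. If $u\perp\Lambda\fL_S$, then $(u,0)$ lies in the positive spectral subspace of $-H_S$. The unitary map $\Sigma(\phi,\chi)=(\chi,-\phi)$ commutes with $v$ and anticommutes with $D_M$. Thus $\Sigma(-H_S)\Sigma^*=H_{S'}$ with $S'=-\Sigma S\Sigma^*$. By the inclusion already proved, $(0,-u)\in\fL_{S'}\subset\cG(X_{S'})$. Therefore $u=0$.
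\end{proof}

\section{Passage to the physical mass}\label{Smass}

We return to the operators \eqref{Habs}. Let $\fL_M$ be the positive spectral subspace of $H_M$. By Theorem~\ref{Tbs} with $S=-I$, we have $\fL_M=\cG(X_M)$ with $\|X_M\|\le L$.

\begin{lemma}\label{LXM}
The operator $X_M$ maps $\fh^{1/2}$ into itself.
\end{lemma}

\begin{proof}
The operators $D_M-\tau W$, $0\le\tau\le1$, satisfy the hypotheses of Lemma~\ref{Lhom}, by Lemma~\ref{Lres} and because $W\ge0$. For $\tau=0$ we have $q(\phi)\ge M\|\phi\|^2$. Hence the index vanishes for $\tau=1$ as well. Lemmas~\ref{Lenergy} and~\ref{Lkrein}, applied to $H_M$, now give $\Lambda(\fL_M\cap\fH^{1/2})=\fh^{1/2}$.
\end{proof}

Next we show that $\fL_M$ deviates from $\fL$ only by vectors of finite energy. The argument is a weighted form of the Sylvester equation estimates for pairs of invariant subspaces; see \cite{DK}, and \cite{AMT} for their use with angular operators in Krein spaces.

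\begin{lemma}\label{Lsyl}
If $\psi_1\in\fL_M$, then $P^\perp\psi_1\in\fH^{1/2}$ and
\[
\|P^\perp\psi_1\|_T\le\tfrac12\|Y\|\,(L/M)^{1/2}\,\|\psi_1\|.
\]
\end{lemma}

\begin{proof}
Let first $\psi_1\in\fL_M\cap\Dom(H)$ and $\zeta\in\fL^\perp\cap\Dom(H)$. Since $T-H_M=Y$,
\[
\frac d{dt}\langle e^{-tH_M}\psi_1,e^{tT}\zeta\rangle=\langle Ye^{-tH_M}\psi_1,e^{tT}\zeta\rangle.
\]
Integrating over $\R_+$ and using the Cauchy--Schwarz inequality, we get
\[
|\langle\psi_1,\zeta\rangle|\le\tfrac12\|Y\|\,\bigl\||H_M|^{-1/2}\psi_1\bigr\|\,\bigl\||T|^{-1/2}\zeta\bigr\|.
\]
This extends to all $\psi_1\in\fL_M$ and $\zeta\in\fL^\perp$. It implies that $P^\perp\psi_1\in\Dom(|T|^{1/2})$, with $\|P^\perp\psi_1\|_T\le\frac12\|Y\|\,\||H_M|^{-1/2}\psi_1\|$. Now apply Lemmas~\ref{Lres} and~\ref{Lenergy}.
\end{proof}

\begin{theorem}\label{Tabs}
Suppose that Assumption~\ref{Hyp} and \eqref{sign} hold, and put $g=\dist(E,\spec(H))$.
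\begin{enumerate}
\item[(i)] For every $(\phi,\chi)\in\fL$ one has $\chi-X_M\phi\in\fh^{1/2}$ and
\begin{equation}\label{bound}
\|\chi\|\le\Bigl(L+\frac{\|Y\|L^{3/2}}{\sqrt{gM}}\Bigr)\|\phi\|.
\end{equation}
\item[(ii)] The subspace $\Lambda\fL$ is closed and has codimension $n(E)$ in $\fh$.
\item[(iii)] If $n(E)=0$, then $\fL=\cG(X)$, where $X$ is bounded on $\fh^s$ for $0\le s\le1/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{fund}, Lemma~\ref{Lkrein} applies with $\fQ_+=\fL\cap\fH^{1/2}$, $\Pi_-=P^\perp$ and the norm $\|\cdot\|_T$.

(i) Let $\psi=(\phi,\chi)\in\fQ_+$ and $\psi_1=(\phi,X_M\phi)$. By Lemma~\ref{LXM}, the vector $\nu=\psi-\psi_1$ lies in $\fN$, and $P^\perp\nu=-P^\perp\psi_1$. Since $\|\psi_1\|\le\sqrt2L\|\phi\|$, inequality \eqref{sqrt2} and Lemma~\ref{Lsyl} give
\[
\|(0,\chi-X_M\phi)\|_T\le\sqrt2\,\|P^\perp\psi_1\|_T\le\|Y\|L^{3/2}M^{-1/2}\|\phi\|.
\]
The right-hand side involves only the norm of $\fh$. As $\fQ_+$ is dense in $\fL$, the estimate extends to all of $\fL$. The bound \eqref{bound} follows from $\|\nu\|\le g^{-1/2}\|\nu\|_T$.

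(ii) By \eqref{bound}, $\Lambda\fL$ is closed. By (i) and Lemma~\ref{LXM}, a vector of $\fL$ whose large component is in $\fh^{1/2}$ belongs to $\fH^{1/2}$. Thus
\[
\Lambda\fL\cap\fh^{1/2}=\Lambda\fQ_+ .
\]
For arbitrary $\phi\in\fh$ and $\psi_1=(\phi,X_M\phi)$, we have $\phi=\Lambda P\psi_1+\Lambda P^\perp\psi_1$. Lemma~\ref{Lsyl} then shows that
\[
\Lambda\fL+\fh^{1/2}=\fh.
\]
Consequently $\fh/\Lambda\fL$ is isomorphic to $\fh^{1/2}/\Lambda\fQ_+$, which has dimension $n(E)$ by \eqref{index}.

(iii) By (i) and (ii), $\fL=\cG(X)$ with $X$ bounded on $\fh$, and $X$ maps $\fh^{1/2}$ into itself. The closed graph theorem and interpolation complete the proof.
\end{proof}

\begin{corollary}\label{eriksen}
Let $J=\sgn(H-E)$ and $N=2+\beta J+J\beta$. Then $N$ is boundedly invertible if and only if \eqref{graph} holds. In this case Eriksen's operator
\[
U_{\rm E}=(I+\beta J)N^{-1/2}
\]
is unitary, and $U_{\rm E}HU_{\rm E}^*$ is block diagonal with respect to $\fh\oplus\fh$. Its upper block is unitarily equivalent to $H|_\fL$.
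\end{corollary}

\begin{proof}
Let $P_{ij}$ be the blocks of $P$. As $J=2P-I$, we have
\[
N=(\beta+J)^2=4\diag(P_{11},I-P_{22}).
\]
If $N$ is invertible, then $\Lambda$ maps $\fL$ onto $\fh$, and the small-component map takes $\fL^\perp$ onto $\fh$. The latter implies $\fL\cap(0\oplus\fh)=\{0\}$, so \eqref{graph} holds. Conversely, \eqref{graph} gives
\begin{equation}\label{blocks}
P_{11}=(I+X^*X)^{-1},\qquad P_{21}=XP_{11},\qquad I-P_{22}=(I+XX^*)^{-1}.
\end{equation}
Then $U_{\rm E}=\beta\sgn(\beta+J)$ is unitary. Since $N$ commutes with $\beta$ and $J$, we have $U_{\rm E}J=\beta U_{\rm E}$. Hence $U_{\rm E}$ maps $\fL$ onto $\fh\oplus0$.
\end{proof}

\section{Coulomb singularities in a bounded magnetic field}\label{Scoul}

Now let $B=\sigma\cdot(-i\nabla+\bA)$, which is essentially self-adjoint on $C_c^\infty$ \cite{Th}. We write $D^0_\mu$ for $D_\mu$ with $\bA=0$. We use two inequalities of Kato, valid for every $\mu>0$:
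\begin{equation}\label{kato}
\bigl\||x|^{-1/2}(D_\mu^0)^{-1}|x|^{-1/2}\bigr\|\le1,\qquad
\bigl\||x|^{-1/2}|D^0_\mu|^{-1/2}\bigr\|^2\le\frac\pi2 .
\end{equation}
See \cite{Ka} for the first and \cite[Section~V.5]{KaB} for the second. From $B^2=(-i\nabla+\bA)^2+\sigma\cdot\curl\bA$ and the diamagnetic inequality we also have
\begin{equation}\label{dia}
\bigl\|\nabla|\phi|\bigr\|\le\|(B^2+\mu^2)^{1/2}\phi\|\qquad\text{if }\mu^2\ge b.
\end{equation}
The localization in the next two lemmas follows the idea of \cite{Kl,ELS}, with the mass as the large parameter.

\begin{lemma}\label{LC}
Let $V$ be of class {\rm(C)} and $W=-V$. Then $\Dom(B)\subset\Dom(W)$. For $\mu\ge\delta^{-1}+b^{1/2}$,
\begin{equation}\label{estC}
\bigl\|v|D_\mu|^{-1/2}\bigr\|^2\le6,\qquad
\|vD_\mu^{-1}v\|\le\gamma+\frac{7(\delta^{-1}+\delta b)}\mu .
\end{equation}
\end{lemma}

\begin{proof}
Let $1_k$ be the indicator of the ball $|x-x_k|<\delta$, and put $v_k=v1_k$. Choose smooth functions $\theta_k$ supported in the disjoint balls $|x-x_k|<2\delta$, with $1_k\le\theta_k\le1$ and $|\nabla\theta_k|\le2/\delta$. Hardy's inequality for the functions $\theta_k|\phi|$, together with \eqref{dia}, gives
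\[
\|W\phi\|\le2\bigl\|\nabla|\phi|\bigr\|+4\delta^{-1}\|\phi\|\le6\|(B^2+\mu^2)^{1/2}\phi\|.
\]
This proves the inclusion of domains and, by the Heinz inequality, the first estimate.

In the transversal gauge centered at $x_k$ we have $\bA=\bA_k+\nabla\varphi_k$ with $|\bA_k(x)|\le b|x-x_k|/2$. Let $f$ be bounded with compact support away from the nuclei, and set
\[
u_k=e^{-i\varphi_k}(D_\mu^0)^{-1}e^{i\varphi_k}v_kf.
\]
By \eqref{kato},
\[
\|v_ku_k\|\le\gamma\|1_kf\|,\qquad\|u_k\|\le\Bigl(\frac\pi{2\mu}\Bigr)^{1/2}\|1_kf\|.
\]
With the Dirac matrices $\alpha$, put $R_k=\alpha\cdot(\theta_k\bA_k-i\nabla\theta_k)$. Then $D_\mu(\theta_ku_k)=v_kf+R_ku_k$. Summing over $k$ and applying $vD_\mu^{-1}$, we find
\[
vD_\mu^{-1}vf=\sum_kv_ku_k-vD_\mu^{-1}\sum_kR_ku_k .
\]
The terms in each sum have disjoint supports. Moreover, $|R_k|\le2\delta^{-1}+\delta b$ and $\|vD_\mu^{-1}\|\le(6/\mu)^{1/2}$. Since $2\sqrt{3\pi}<7$, the second estimate follows.
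\end{proof}

\begin{lemma}\label{LM}
If $V$ is of class {\rm(M)}, then $V+W$ is bounded for some function $W\ge0$ satisfying Assumption~\ref{Hyp}.
\end{lemma}

\begin{proof}
Let $Q=\varrho(\R^3)$ and $\gamma=\max_x\varrho(\{x\})<1$. Given $\varepsilon>0$, let $x_1,\dots,x_r$ be the atoms of mass greater than $\varepsilon$, and let $\varrho'$ be $\varrho$ with these atoms removed. Choose $\delta$ so small that the $x_k$ are $4\delta$-separated and every ball of radius $\delta$ has $\varrho'$-measure at most $2\varepsilon$. Define
\[
W_1(x)=\sum_k\varrho(\{x_k\})\frac{1_k(x)}{|x-x_k|},\qquad
W_2(x)=\int_{|x-y|<\delta}\frac{d\varrho'(y)}{|x-y|},
\]
and $W=W_1+W_2$. Then $|V+W|\le Q/\delta$.

By the Cauchy--Schwarz inequality, $W_2^2\le2\varepsilon\,\varrho*|x|^{-2}$. Hardy's inequality therefore gives
\[
\|W_1\phi\|\le2Q\bigl\|\nabla|\phi|\bigr\|,\qquad\|W_2\phi\|\le(8\varepsilon Q)^{1/2}\bigl\|\nabla|\phi|\bigr\|.
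\]
Put $v_j=W_j^{1/2}$. By \eqref{dia} and the Heinz inequality, $\|v_j|D_\mu|^{-1/2}\|^2\le c_j$ for $\mu^2\ge b$, where $c_1=2Q$ and $c_2=(8\varepsilon Q)^{1/2}$. We can write $v=a_1v_1+a_2v_2$ with $a_j=v_j/v\in[0,1]$, taking $a_j=0$ where $v=0$. Hence
\[
\|vD_\mu^{-1}v\|\le\|v_1D_\mu^{-1}v_1\|+2\sqrt{c_1c_2}+c_2 .
\]
Fix $\varepsilon$ so that $\gamma+2\sqrt{c_1c_2}+c_2<1$. Lemma~\ref{LC}, applied to $W_1$, then yields \eqref{kappa} for large $M$.
\end{proof}

\section{Proofs of Theorems \ref{Tatom}, \ref{Tmain} and \ref{Tloc}}\label{Sproofs}

\begin{proof}[Proof of Theorem~\ref{Tatom}]
We may assume that $\gamma>0$. Take $W=\gamma/|x|$, $M=m$ and $S=|x|V/\gamma$. By Hardy's inequality and \eqref{kato}, Assumption~\ref{Hyp} holds with $\kappa\le\gamma$ and $c\le\pi\gamma/2$. Since $H=H_S$, Lemma~\ref{Lres} and Theorem~\ref{Tbs} give $0\in\rho(H)$, \eqref{graph} and \eqref{atom}. Expanding \eqref{XS} yields the series, with $X_j=\Gamma_-^*S(-\cK S)^{j-1}\Gamma_+$.
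\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
By Lemmas~\ref{LC} and~\ref{LM}, the operator $H$ has the form \eqref{Habs}, with $F$ replaced by the bounded operator $F+V+W$. So (i) and (ii) follow from Theorem~\ref{Tabs}.

For (iii), put $T_\tau=D_m+\tau(V+F)-E$. Assumption~\ref{Hyp} holds for each $\tau W$, so $T_\tau:\fH^{1/2}\to\fH^{-1/2}$ is an isomorphism by Lemma~\ref{Lenergy}. Its form satisfies \eqref{sign}, because $V\le0$ and $\tau F\le m+E$. For $\tau=0$ we have $q(\phi)\ge(m-E)\|\phi\|^2\ge0$. Lemma~\ref{Lhom} gives $n(E)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tloc}]
(i) Choose
\[
M=\delta^{-1}+b^{1/2}+\frac{14(\delta^{-1}+\delta b)}{1-\gamma}.
\]
By \eqref{estC}, we have $\kappa\le(1+\gamma)/2$ and $L\le13/(1-\gamma)$. Since $\|Y\|\le|M-m|+\|F\|+|E|$, the claim follows from \eqref{bound}.

(ii) We use the exponential weights of Combes and Thomas \cite{CT}. Put
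\[
\omega=(1+\|X\|^2)^{-1},\qquad a=g\omega/2,\qquad d=\dist(\Omega,\Omega'),
\]
and let $f(x)=a\min\{\dist(x,\Omega'),d\}$. Multiplication by $e^{\pm f}$ is bounded on $\fH^{\pm1}$, hence on $\fH^{\pm1/2}$, and it commutes with $V$ and $F$. It therefore preserves $\Dom(T)$, and
\[
T_f:=e^fTe^{-f}=T+i\alpha\cdot\nabla f.
\]
As $|\nabla f|\le a\le g/2$, the resolvent identity gives
\[
\|(T_f-i\eta)^{-1}-(T-i\eta)^{-1}\|\le\frac{2a}{g^2+\eta^2},\qquad\eta\in\R.
\]
The projection $P$ equals $\frac12+\frac1{2\pi}\int_\R(T-i\eta)^{-1}d\eta$, where the integral is a strong principal value. Hence
\[
\|e^fPe^{-f}-P\|\le a/g=\omega/2.
\]
By \eqref{blocks}, $P_{11}\ge\omega$ and $\|P_{21}\|\le1/2$. It follows that $\|(e^fP_{11}e^{-f})^{-1}\|\le2/\omega$ and $\|e^fP_{21}e^{-f}\|\le1$. Since $X=P_{21}P_{11}^{-1}$, we obtain $\|e^fXe^{-f}\|\le2/\omega$. Finally, $f=0$ on $\Omega'$ and $f=ad$ on $\Omega$, which gives \eqref{loc}.
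\end{proof}

\begin{remark}
The condition $n(E)=0$ does not limit the number of nuclei. For example, let $V$ be of class (C), let $\bA=0$, and suppose that
\[
m\delta\ge\frac{14}{1-\gamma},\qquad\|F\|<\frac{(1-\gamma)m}{13}.
\]
By \eqref{estC} we may take $M=m$, with $L\le13/(1-\gamma)$. Lemma~\ref{Lres} then shows that $D_m+\tau(V+F)$ is invertible for $0\le\tau\le1$. So Theorem~\ref{Tmain}\,(iii) applies with $E=0$, for any finite or infinite arrangement of such nuclei.
\end{remark}

\end{document}
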